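\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\moda}{mod}

\begin{document}
\title{Log canonical thresholds and Hodge ideals of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
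\maketitle

\begin{abstract}
The discriminant of an isolated complete intersection singularity given by $r$ equations in $e$ variables is a free divisor. We show that its log canonical threshold is at least $1/\bigl(e!\binom{e+1}{r}\bigr)$, however degenerate the singularity is, and that this constant is optimal. The same holds for images of stable maps, where $r=e+1$. We deduce a linear bound, with optimal constant, for the Milnor number in terms of the codimension of the $\mu$-constant stratum. Finally, we determine all Hodge ideals of the cross caps, and we show that generic projection hypersurfaces are semi-log canonical up to dimension $14$, but need not be so from dimension $18$ on.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification.} 14B05, 14B07, 32S30, 32S35, 14F18.}}

\section{Introduction}

Let $D$ be a reduced hypersurface in a complex manifold $X$. The Hodge filtration on $\cO_X(*D)$ is encoded by the Hodge ideals of Musta\c{t}\u{a} and Popa, which are defined by $F^H_k\cO_X(*D)=\cI_k(D)\cdot\cO_X((k+1)D)$ and have versions $\cI_k(\alpha D)$ for rational $\alpha>0$ (see \cite{MP,MPQ}). The first thing to ask about them is when they are trivial. The ideal $\cI_0(\alpha D)$ is the multiplier ideal of $(\alpha-\varepsilon)D$, so it is trivial exactly when $\alpha$ does not exceed the \emph{log canonical threshold} $\lct(D)$. For a local equation $h$, this is the supremum of all $s$ such that $|h|^{-2s}$ is locally integrable. Its negative is the largest root of the Bernstein--Sato polynomial $b_h$ (\cite[\S 10]{Kol}).

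Casta\~no Dom\'{\i}nguez, Narv\'aez Macarro and Sevenheck \cite{CNS} expressed the Hodge filtration of a strongly Koszul free divisor through the roots of $b_h$ in $(-1,0)$, and Bath and Dakin \cite{BD} extended this to a larger class of divisors. These formulas take the roots as input. For the original examples of free divisors, the discriminants of singularities, very little is known about that input once one leaves the simple singularities, where the threshold is $\frac12$ plus the inverse of the Coxeter number (\cite{Opd}). The same difficulty arises in the last subsection of \cite{CNS}. There the Hodge filtration is shown to equal the order filtration for the first two cross caps, and the rest of the series is left open. The following definition covers both kinds of divisors.

\begin{definition}[see \cite{Loo}]\label{def:D}
Let $e\geq1$ and $1\leq r\leq e+1$. Let $f:(\C^e,0)\to(\C^r,0)$ be a germ with local algebra $Q=\cO_{\C^e,0}/(f)$, such that $T^1_f:=\operatorname{coker}(df:Q^e\to Q^r)$ is non-zero and of finite dimension. Let $F(x,s)$ be a versal deformation of $f$ over a smooth germ $S$, and let $\Sigma\subset\C^e\times S$ be defined by $F$ and the $r\times r$ minors of $\partial F/\partial x$. The \emph{discriminant} $D_f\subset S$ is the image of $\Sigma$.
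\end{definition}

For $r\leq e$ the germ $f$ defines an isolated complete intersection singularity (ICIS), and $D_f$ is free (\cite[\S 6]{Loo}). For $r=e+1$ there are no minors, and $D_f$ is the image of a stable map $\C^n\to\C^{n+1}$. The discriminant or image of any stable germ $\C^n\to\C^p$ with $p\le n+1$, other than an immersion or a submersion, is obtained in this way, with $e$ the dimension of the kernel of the differential. The cross caps are the case $(e,r)=(1,2)$.

The threshold of $D_f$ is tied to a classical question. If a singularity $g$ has Milnor number $\mu(g)$, and its $\mu$-constant stratum has codimension $c(g)$ in a versal deformation, how large can $\mu(g)$ be in terms of $c(g)$? In other words, how degenerate can a singularity in a generic $c$-parameter family be? For two equations in two variables one has $\mu\leq c$, as follows from \cite{Bri}. For hypersurfaces, Varchenko \cite{Var} bounded $c$ from below in terms of the spectrum, and Liu \cite{Liu} bounded $\mu$ linearly by the Tjurina number $\tau$, which is in general much larger than $c$. For zero-dimensional ICIS, Pukhlikov \cite{Puk} gave a bound that is exponential in $\sqrt c$ and independent of the number of variables. We are not aware of an earlier bound that is linear in $c$ in three or more variables.

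Put
$$
m(e,r):=e!\binom{e+1}{r}.
$$
Our results can be summarized as follows.

\begin{theorem*}[see Theorems \ref{thm:main}, \ref{thm:mu}, \ref{thm:cross}, \ref{thm:nice} and Proposition \ref{prop:ex}]\mbox{}
\begin{enumerate}
\item For every $f$ as in Definition \ref{def:D} we have $\lct(D_f)\geq 1/m(e,r)$. For fixed $e$ and $r$, this number is the infimum of the thresholds.
\item Every singular ICIS $g:(\C^n,0)\to(\C^r,0)$ with $n\geq2$ satisfies
$$
\mu(g)+1\;\leq\;(n-1)!\binom nr\,\bigl(c(g)+1\bigr),
$$
and the constant cannot be lowered. In particular, the modality of an isolated hypersurface singularity in $n$ variables is at most $(1-\frac1{n!})(\mu+1)$.
\item For every cross cap $D\subset X$ and every $k\ge0$ we have $F^H_k\cO_X(*D)=F_k\cD_X\cdot\cO_X(D)$.
\item The image $D$ of a stable germ $\C^n\to\C^{n+1}$ satisfies $\cI_0(D)=\cO_X$ if $n\leq14$. This fails for a stable germ with $n=18$.
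\end{enumerate}
\end{theorem*}

Part 3 answers the question left open in \cite{CNS}. Part 4 improves on Doherty \cite{Doh}, who proved that generic projection hypersurfaces are semi-log canonical for $n\leq5$ and gave a counterexample with $n=30$. We do not treat the dimensions $15$ to $17$, and we determine the higher Hodge ideals only for the cross caps.

The idea for part 1 is to treat all singularities at once. Each $D_f$ is a branch of the classical discriminant of $r$ forms of large degree. By the theory of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, this polynomial degenerates to a product of minors indexed by a triangulation (for resultants, see also \cite{KSZ}). If the triangulation is periodic, every column occurs in a bounded number of minors, independently of the degree, and the product can be integrated one column at a time. Thresholds of Chow forms were studied before by Lee \cite{Lee}, as a criterion for stability.

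Section \ref{sec:in} describes the degeneration. In section \ref{sec:lct} we prove part 1, and in section \ref{sec:mu} we deduce part 2 by means of jet schemes. Section \ref{sec:ex} contains the results on images of stable maps.

\section{Initial forms of discriminants}\label{sec:in}

In this section we relate $D_f$ to a polynomial that does not depend on $f$, and we compute an initial form of a multiple of that polynomial.

Fix $e$, $r$ and an integer $d\geq3$. Let $V$ be the space of polynomials of degree at most $d$ in $x=(x_1,\dots,x_e)$. Let $\Sigma_d\subset\C^e\times V^r$ be defined by $F(x)=0$ and $\operatorname{rk}dF(x)<r$. It is a fibre bundle over $\C^e$ whose fibre is the product of a linear space and a generic determinantal variety. Hence it is reduced, irreducible and Cohen--Macaulay of dimension $\dim V^r-1$.

Since $d\geq 3$, the $1$-jets of $F$ at two distinct points are independent. The triples $(x,x',F)$ with $x\neq x'$ and $(x,F),(x',F)\in\Sigma_d$ therefore form a set of dimension $\dim V^r-2$. It follows that $\Sigma_d$ maps birationally to a hypersurface in $V^r$. We write $\Delta$ for its irreducible equation, which is homogeneous. It is the usual discriminant for $r=1$, and the resultant for $r=e+1$.

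For a germ $g(t,x):(\C\times\C^e,p)\to\C^r$ we put
$$
\ell(g,p):=\dim_\C\cO_{\C^{e+1},p}\big/\bigl(g,\ r\times r\text{ minors of }\partial g/\partial x\bigr).
$$

Two versal deformations of $f$ differ by a smooth factor, so $\lct(D_f)$ does not depend on the choice of one. By finite determinacy we may assume that $f\in V^r$, with $d$ so large that $(V^r,f)$ is versal.

\begin{lemma}\label{lem:h}
Let $h$ be a reduced equation of $D_f\subset(V^r,f)$. Then $h$ divides $\Delta$. Moreover, for every arc $t\mapsto g(t,\cdot)\in V^r$ starting close to $f$, we have
$$
\ord_t h(g(t,\cdot))=\sum_{x}\ell(g,(0,x)),
$$
where $x$ runs through a small neighbourhood of $0\in\C^e$.
\end{lemma}

\begin{proof}
The space $\Sigma$ is the germ of $\Sigma_d$ at $(0,f)$, so $\Delta$ vanishes on $D_f$. The projection $\pi:\Sigma\to V^r$ is finite and $\Sigma$ is Cohen--Macaulay of dimension $\dim V^r-1$. Thus $\pi_*\cO_\Sigma$ is the cokernel of a square matrix. As $\Sigma$ is reduced and $\pi$ is generically injective, the determinant of this matrix is a reduced equation of $D_f$. After pulling back to the arc, the order of the determinant is the length of the cokernel, which is the stated sum.
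\end{proof}

We recall what we need about the principal determinant $E_A$ of a finite set $A$ of lattice points that affinely generates its lattice. This is a polynomial in variables indexed by $A$. For a weight $\omega:A\to\Z$, we write $\ini_\omega$ for the part of lowest weight. By convention, the $A$-discriminant $\Delta_A$ is $1$ if the corresponding dual variety is not a hypersurface.

\begin{theorem}[{\cite[Chapter 10, Theorems 1.2 and 1.12$'$, Example 1.3]{GKZ}}]\label{thm:GKZ}
The following hold up to non-zero constants.
\begin{enumerate}
\item If the toric variety of $A$ is smooth, then $E_A=\prod_\Gamma\Delta_{A\cap\Gamma}$, where $\Gamma$ runs through the non-empty faces of the convex hull of $A$.
\item If the lower convex hull of $\omega$ induces a subdivision with cells $A_i\subset A$, each of which affinely generates the lattice, then $\ini_\omega E_A=\prod_iE_{A_i}$.
\item If $A$ is the vertex set of a product of two unimodular simplices, so that the variables form a matrix, then $E_A$ is the product of all minors, of all sizes, of this matrix.
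\end{enumerate}
\end{theorem}

We index the monomial $x^u$ by the point $v\in\Z^e$ with $v_i=u_i+\dots+u_e$. The monomials of $V$ then correspond to the lattice points of
$$
P=\{d\geq v_1\geq\dots\geq v_e\geq0\},
$$
and an element of $V^r$ is a family of column vectors $z_v\in\C^r$, one for each $v\in P\cap\Z^e$.

The hyperplanes $v_i\in\Z$ and $v_i-v_j\in\Z$ cut $\mathbb R^e$ into unimodular simplices. This is the Freudenthal triangulation. The vertices of a simplex form a chain from some $v$ to $v+(1,\dots,1)$ in which the coordinates are raised one at a time. In particular, there are $e!$ simplices up to integer translation. The polytope $P$ is a union of such simplices, and we write $\mathcal T$ for the set of their vertex sets. We give every entry of $z_v$ the weight
$$
\omega(v)=\sum_iv_i^2+\sum_{i<j}(v_i-v_j)^2 .
$$
If each square is replaced by its piecewise linear interpolation between the integers, we obtain a convex function whose domains of linearity are exactly these simplices. Hence $\omega$ induces $\mathcal T$. For a set $\tau$ of $r$ lattice points, let $[\tau]:=\det(z_v)_{v\in\tau}$.

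\begin{proposition}\label{prop:in}
There is a homogeneous polynomial $G$ on $V^r$, divisible by $\Delta$, such that
$$
\ini_\omega G=\prod_{\sigma\in\mathcal T}\ \prod_{\tau\subset\sigma,\ |\tau|=r}[\tau].
$$
\end{proposition}

\begin{proof}
All equalities in this proof are up to non-zero constants. For a non-empty subset $I\subset\{1,\dots,r\}$, let $A_I$ be the set of exponents of $\sum_{a\in I}y_aF_a(x)$. It is the set of lattice points of the product of $P$ with a unimodular simplex, and its toric variety is $\PP^{|I|-1}\times\PP^e$. Let $G_I$ be the product of the discriminants of the faces (whole simplex)$\,\times\,\Gamma$, for all faces $\Gamma$ of $P$. Part 1 of Theorem \ref{thm:GKZ} gives
$$
E_{A_I}=\prod_{\emptyset\neq J\subset I}G_J .
$$
The weight $\omega$ subdivides $A_I$ into the products of the simplex with the $\sigma\in\mathcal T$. Let $M_J$ be the product, over all $\sigma\in\mathcal T$, of all $|J|\times|J|$ minors of the matrix $(z_v)_{v\in\sigma}$ with row set $J$. Parts 2 and 3 give
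$$
\ini_\omega E_{A_I}=\prod_{\emptyset\neq J\subset I}M_J .
$$
Initial forms are multiplicative, so induction on $|I|$ shows that $\ini_\omega G_I=M_I$.

Take $G:=G_{\{1,\dots,r\}}$. Its factor for $\Gamma=P$ defines the closure of the set of those $F$ for which $F(x)=0$ and $\sum y_a\,dF_a(x)=0$ for some $x$ and $y$ with non-zero coordinates. Without the last restriction, the solutions $(x,[y],F)$ form a vector bundle over $\C^e\times\PP^{r-1}$. The restriction therefore does not change the closure, and this factor is $\Delta$.
\end{proof}

\section{The log canonical threshold}\label{sec:lct}

We now prove the main result. Throughout this section we write $m=m(e,r)$. The analytic input is the following uniform estimate on the unit ball $B\subset\C^r$.

\begin{lemma}\label{lem:flag}
For $0\leq\beta<1$ there is a constant $C_\beta$ such that
$$
\int_B\prod_{j=1}^r\dist(z,L_j)^{-2\beta}\,dz\leq C_\beta
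$$
for all linear subspaces $L_1,\dots,L_r\subset\C^r$ with $\dim L_j\leq j-1$.
\end{lemma}

\begin{proof}
For $j=r,r-1,\dots,1$, choose a unit vector $n_j$ orthogonal to $L_j$ and to $n_{j+1},\dots,n_r$. This is possible because there are at most $r-1$ conditions. The $n_j$ form an orthonormal basis, and $\dist(z,L_j)\geq|\langle z,n_j\rangle|$. So the integral is at most $\bigl(\int_{|\zeta|\leq1}|\zeta|^{-2\beta}d\zeta\bigr)^r$.
\end{proof}

\begin{proposition}\label{prop:Delta}
For every $d\geq 3$, the threshold of $\Delta$ is at least $1/m$ at every point of $V^r$.
\end{proposition}

\begin{proof}
Let $0<s<1/m$. We first show that $|\ini_\omega G|^{-2s}$ is integrable on the product of the balls $\{|z_v|\leq1\}$.

Order the lattice points lexicographically. If $\tau=\{\tau_1<\dots<\tau_r\}$, then
$$
\bigl|[\tau]\bigr|=\prod_{j=1}^r\dist\bigl(z_{\tau_j},\operatorname{span}(z_{\tau_1},\dots,z_{\tau_{j-1}})\bigr).
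$$
For each $v$, let $\Phi_v$ be the product of the factors with $\tau_j=v$, over all $j$ and all pairs $(\sigma,\tau)$ in Proposition \ref{prop:in}. Then $|\ini_\omega G|=\prod_v\Phi_v$, and $\Phi_v$ involves only $z_v$ and the columns that precede it.

The triangulation of $\mathbb R^e$ has $e!\binom{e+1}{r}=m$ pairs $(\sigma,\tau)$ up to translation. For given $v$ and $j$, each class contains exactly one pair with $\tau_j=v$. Thus $\Phi_v$ has at most $m$ factors for each $j$. We may add factors $\dist(z_v,\{0\})\leq1$ until there are exactly $m$, since this only increases $\Phi_v^{-2s}$. The result is a product of $m$ expressions $\prod_j\dist(z_v,L_j)$ with $\dim L_j\le j-1$. H\"older's inequality with all exponents equal to $m$, together with Lemma \ref{lem:flag} for $\beta=ms$, yields
$$
\int_B\Phi_v^{-2s}\,dz_v\leq C_{ms},
$$
whatever the preceding columns are. Integrating the columns in decreasing order, we find that the total integral is finite. Hence $\lct_0(\ini_\omega G)\geq1/m$.

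Let $k$ be the weight of $\ini_\omega G$ and put $G_t:=t^{-k}G\bigl((t^{\omega(v)}z_v)_v\bigr)$. This is a polynomial family with $G_0=\ini_\omega G$, and $\lct_0(G_t)=\lct_0(G)$ for $t\neq0$. The threshold is lower semicontinuous in families (\cite{DK}), so
$$
\lct_0(\Delta)\geq\lct_0(G)\geq\lct_0(G_0)\geq1/m .
$$
Since $\Delta$ is homogeneous, the same bound holds at every point.
\end{proof}

To see that the bound is optimal, we need one standard computation.

\begin{lemma}\label{lem:gen}
Let $g:(\C^{e+1},0)\to\C^r$ have components of order $k\geq2$ whose initial forms are general. Then
$$
\ell(g,0)=\binom{e}{r-1}k^r(k-1)^{e+1-r}.
$$
\end{lemma}

\begin{proof}
Suppose first that $g$ is homogeneous. By Bertini's theorem, the ideal defining $\ell(g,0)$ has finite colength. The maximal minors of the $r\times e$ matrix $\partial g/\partial x$ therefore define a Cohen--Macaulay scheme of the expected codimension $e+1-r$ and of degree $\binom{e}{r-1}(k-1)^{e+1-r}$. On it, $g_1,\dots,g_r$ is a regular sequence, which gives the formula.

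In general, the germs $\varepsilon^{-k}g(\varepsilon t,\varepsilon x)$ define a flat family of such finite schemes. For $\varepsilon\neq0$ these are rescalings of a single scheme by $1/\varepsilon$, so near the origin the family is supported on the $\varepsilon$-axis. Hence the length at the origin is constant.
\end{proof}

\begin{theorem}\label{thm:main}
For fixed $e$ and $r$, we have $\inf_f\lct(D_f)=1/m(e,r)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:h} and Proposition \ref{prop:Delta} give $\lct(D_f)\geq1/m$.

For the converse, let $f$ consist of general forms of degree $k$. Give the coefficient of $x^u$, in each of the $r$ components, the weight $\max(k-|u|,0)$. These weights add up to $r\binom{k+e}{e+1}$, and the associated $\C^*$-action on $V^r$ fixes $f$. For a general $F=\sum_u F_ux^u$ near $f$, the orbit of $F$ is the arc
$$
g(t,x)=\sum_{|u|<k}t^{k-|u|}F_ux^u+\sum_{|u|\geq k}F_ux^u ,
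$$
to which Lemma \ref{lem:gen} applies. By Lemma \ref{lem:h}, the weighted order of $h$ is at least $\ell(g,0)$. The threshold is at most the sum of the weights divided by the weighted order (see \cite[\S 8]{Kol}). Hence
$$
\lct(D_f)\leq\frac{r\binom{k+e}{e+1}}{\binom{e}{r-1}k^r(k-1)^{e+1-r}} .
$$
For $k\to\infty$ the right-hand side tends to $r\big/\bigl((e+1)!\binom{e}{r-1}\bigr)=1/m$.
\end{proof}

\begin{corollary}
The ideal $\cI_0(\alpha D_f)$ is trivial for $0<\alpha\leq1/m$, and all roots of $b_h$ are at most $-1/m$. If $D_f$ is a strongly Koszul free divisor, then they lie in $[-2+1/m,\,-1/m]$.
\end{corollary}

\begin{proof}
The first sentence restates the theorem. The second follows because in this case the roots are symmetric about $-1$ (\cite{Nar}; see also \cite[\S 2]{CNS}).
\end{proof}

\section{Milnor number and codimension}\label{sec:mu}

In this section we view a singularity in $n$ variables as an arc in the deformation space of a hyperplane section. Proposition \ref{prop:Delta} then limits the number of moduli that the singularity can have.

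Let $g:(\C^n,0)\to(\C^r,0)$ define a singular ICIS, where $n\geq2$ and $1\le r\leq n$. For $r=n$, the Milnor number is $\dim\cO/(g)-1$. In the base of a versal deformation of $g$, the \emph{$\mu$-constant stratum} consists of the points whose fibre has a singularity with Milnor number $\mu(g)$. Its codimension $c(g)$ at the origin does not depend on the versal deformation, and $c(g)\leq\tau(g)=\dim T^1_g$. For $r=1$ we have $c(g)=\mu(g)-\moda(g)$, where $\moda(g)$ is the modality for right equivalence (\cite{Gab}).

We use the following result of Musta\c{t}\u{a} \cite{Mus}. Suppose that a polynomial $\Delta$ on an affine space $W$ has threshold at least $\gamma$ everywhere. Then for $N\geq k$, the $N$-jets of arcs in $W$ along which $\Delta$ has order at least $k$ form a subset of codimension at least $\gamma k$.

\begin{theorem}\label{thm:mu}
We have
$$
\mu(g)+1\leq m(n-1,r)\cdot\bigl(c(g)+1\bigr).
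$$
For given $n$ and $r$, no smaller constant has this property.
\end{theorem}

\begin{proof}
Put $e=n-1$, $\mu=\mu(g)$ and $c=c(g)$. Choose general linear coordinates $(t,x)$, so that $f:=g(0,\cdot)$ is as in Definition \ref{def:D}. By finite determinacy we may assume that $g$ is polynomial. Let $J$ be the space of polynomials of degree at most $N$ in $t$ with coefficients in $V^r$. It is the space of $N$-jets of arcs in $V^r$. We take $d$ and $N>\mu$ so large that $(V^r,f)$ is a versal deformation of $f$ and $(J,g)$ is a versal deformation of $g$.

Consider the germ at $(g,0)$ of the analytic set of pairs $(g',p)\in J\times\C^n$ such that $g'(p)=0$ and the fibre of $g'$ has Milnor number $\mu$ at $p$. It is finite over $J$ and its image is the $\mu$-constant stratum, so it has dimension $\dim J-c$. The condition $t(p)=0$ lowers this dimension by at most one. Thus we obtain a germ $Z\subset J$, of codimension at most $c+1$, whose elements $g'$ have such a point $p$ on $\{t=0\}$.

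For these pairs we have $\ell(g',p)\geq\mu+1$. For $r=n$ this holds with equality, by definition. For $r<n$, the L\^e--Greuel formula (\cite[\S 5]{Loo}) says that
$$
\ell(g',p)=\mu(g',p)+\mu(g'|_{t=0},p),
$$
and the last term is positive because the section is singular at $p$.

By Lemma \ref{lem:h}, the order of $\Delta$ along every arc in $Z$ is at least $\mu+1$. Musta\c{t}\u{a}'s result and Proposition \ref{prop:Delta} now give $c+1\geq(\mu+1)/m(e,r)$.

For optimality, let $g$ consist of general forms of degree $k$. Apply Lemma \ref{lem:gen} and the L\^e--Greuel formula to successive hyperplane sections. This shows that all nearby germs with components in $\fm^k$ have the same Milnor number, and that it equals $\binom{n-1}{r-1}k^n+O(k^{n-1})$. In particular,
$$
c(g)\leq r\dim\cO/\fm^k=rk^n/n!+O(k^{n-1}).
$$
So the lower limit of $(\mu+1)/(c+1)$ for $k\to\infty$ is at least $\binom{n-1}{r-1}n!/r=m(n-1,r)$.
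\end{proof}

\begin{corollary}\mbox{}
\begin{enumerate}
\item An isolated hypersurface singularity in $n$ variables satisfies $\moda(g)\leq(1-\frac1{n!})(\mu(g)+1)$.
\item A germ $(\C^n,0)\to(\C^n,0)$ whose multiplicity is constant along a stratum of codimension $c$ has multiplicity at most $(n-1)!\,(c+1)$.
\item Every ICIS satisfies $\mu+1\leq(n-1)!\binom nr(\tau+1)$.
\end{enumerate}
The constants in 1 and 2 are optimal.
\end{corollary}

\begin{proof}
Parts 1 and 2 are the cases $r=1$ and $r=n$ of the theorem. Part 3 follows from $c\leq\tau$.
\end{proof}

\section{Computations for images of stable maps}\label{sec:ex}

From now on $r=e+1$, so that Theorem \ref{thm:main} reads $\lct(D_f)\geq1/e!$. We call $D$ \emph{log canonical} if $\lct(D)=1$, that is, if $\cI_0(D)=\cO_X$. By inversion of adjunction, this means that the hypersurface $D$ is semi-log canonical.

\subsection{The cross caps}

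Let $e=1$ and $Q=\C[x]/(x^k)$. A versal deformation is given by the space $X$ of pairs of monic polynomials of degree $k$, and $D=D_f$ is defined by their resultant $h$. Up to a smooth factor, $k=2$ gives the Whitney umbrella and $k=3$ gives the hypersurface in $\C^5$ considered in \cite{CNS}.

\begin{theorem}\label{thm:cross}
For all $k$ and all $p\geq0$ we have $F^H_p\cO_X(*D)=F_p\cD_X\cdot h^{-1}$. Equivalently, $\cI_p(D)$ is generated by the functions $h^{p+1}\partial^\beta(h^{-1})$ with $|\beta|\leq p$.
\end{theorem}

\begin{proof}
As $m(1,2)=1$, Proposition \ref{prop:Delta} gives $F_0^H\cO_X(*D)=\cO_X\cdot h^{-1}$. It remains to show that the Hodge filtration is generated at level $0$. We use the strictness of morphisms of mixed Hodge modules and the description of their proper direct images (\cite{Sai}).

Let $\rho:Y=\C^k\times\C^k\to X$ send $(a,b)$ to the two polynomials with roots $a_i$ and $b_j$. This is the quotient map for the group $\mathfrak S_k\times\mathfrak S_k$, and $E:=\rho^{-1}(D)$ is the arrangement of the hyperplanes $a_i=b_j$.

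By partial fractions, $\cO_Y(*E)$ is the sum of the submodules $\cO_Y(*E')$, where $E'$ runs through the linearly independent subarrangements. (This decomposition is applied to the weight filtration in \cite{LY}.) The inclusions underlie morphisms of mixed Hodge modules, so strictness gives
$$
F^H_p\cO_Y(*E)=\sum_{E'}F^H_p\cO_Y(*E').
$$
Each $E'$ has normal crossings, so its Hodge filtration is generated at level $0$. The same then holds for $E$.

Let $M=\omega_Y(*E)$ be the corresponding right module, with its filtration indexed so as to start at $0$. Since $\rho$ is finite,
$$
\mathcal H^0\rho_+M=\rho_*(M\otimes_{\cD_Y}\rho^*\cD_X),
$$
and the $p$-th step of its Hodge filtration is the image of $\bigoplus_i\rho_*(F_iM)\otimes F_{p-i}\cD_X$. We have $F_iM=F_0M\cdot F_i\cD_Y$, and the operators can be moved across the tensor product. Thus this step is already the image of $\rho_*(F_0M)\otimes F_p\cD_X$, and $\mathcal H^0\rho_+M$ is generated at level $0$. So is its invariant part, which is a filtered direct summand. That part is $\omega_X(*D)$.
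\end{proof}

\subsection{The nice dimensions}

For maps $\C^n\to\C^{n+1}$, Mather's nice dimensions are those with $n\leq14$. The stable germs in this range correspond to the $f$ with $\dim T^1_f\leq15$.

Suppose that $f$ is weighted homogeneous, with positive weights $w_1,\dots,w_e$ and positive degrees $d_1,\dots,d_r$. We give $x^u\be_a\in T^1_f$ the weight $d_a-\deg x^u$, where $\be_1,\dots,\be_r$ is the standard basis of $Q^r$. Assume that no negative weights occur in $T_f^1$. Then every germ with initial form $f$ is contact equivalent to $f$. We take $S=T^1_f$, and we write $A$ for the sum of its weights and $S_0$ for its part of weight $0$.

Applying Lemma \ref{lem:h} and B\'ezout's theorem to a general $\C^*$-orbit, we find
\begin{equation}\label{eq:deg}
\deg h=d_1\cdots d_r/(w_1\cdots w_e).
\end{equation}
Put $\sigma(k):=\sum_q\max(k-\deg q,0)$, where $q$ runs through a homogeneous basis of $Q$. The presentation $Q^e\to Q^r\to T^1_f\to0$ shows that
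\begin{equation}\label{eq:A}
A\geq\sum_a\sigma(d_a)-\sum_i\sigma(w_i),
\end{equation}
with equality if $df$ is injective on vector fields of negative degree.

\begin{lemma}\label{lem:cone}
In this situation, suppose that $A\geq\deg h$, and that $D_{f'}$ is log canonical whenever $\dim T^1_{f'}<\dim T^1_f$. Then $D_f$ is log canonical.
\end{lemma}

\begin{proof}
At a point of $S\setminus S_0$, the Kodaira--Spencer map is surjective, and it kills the tangent vector to the $\C^*$-orbit. Near such a point, $D_f$ is therefore a transversal union of smooth divisors and of divisors $D_{f'}$ with smaller $T^1$, and so it is log canonical.

Let $s<1$. Then $|h|^{-2s}$ is integrable on a compact weighted shell around a small ball in $S_0$. The action of $1/2\in\C^*$ multiplies this integral by $2^{-2(A-s\deg h)}<1$. Summing the geometric series gives integrability near $0$.
\end{proof}

\begin{theorem}\label{thm:nice}
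If $r=e+1$ and $\dim T^1_f\leq15$, then $D_f$ is log canonical. Consequently, for a smooth projective variety of dimension $n\leq14$, the image of a generic projection to $\PP^{n+1}$ is semi-log canonical.
\end{theorem}

\begin{proof}
The second statement follows from the first, because generic projections are locally stable in the nice dimensions (\cite{Mat}).

For the first we use induction on $\dim T^1_f$. After eliminating variables, we may assume that $f\in(\fm^2)^r$, and by Theorem \ref{thm:main} that $e\geq2$. The contact orbit of $f$ has codimension $\dim T^1_f-(e^2+e+1)$ in $(\fm^2)^r$. Hence either $e=2$ and this codimension is at most $8$, or $e=3$ and it is at most $2$. We claim that, in suitable coordinates, $f$ has one of the following initial forms, where $a,b\geq2$ and $\lambda,\nu\in\C$.
$$
\begin{array}{c|l|c|c|c|c}
&\text{Initial form}&w&d&A\geq&\deg h\\ \hline
1&(xy,\ x^a+y^b,\ \lambda y^b)&b,a&a+b,ab,ab&(a+b)(ab+1)&(a+b)ab\\
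2&(x^2,\ y^3,\ \lambda xy^2)&3,2&6,6,7&47&42\\
3&(x^2+\lambda y^3,\ xy^2,\ \nu y^4),\ (\lambda,\nu)\neq0&3,2&6,7,8&60&56\\
4&\text{four independent quadrics, no base point}&1,1,1&2,2,2,2&17&16\\
5&(xy,\ xz,\ y^2+x^3,\ z^2+x^3)&2,3,3&5,5,6,6&52&50
\end{array}
$$

\emph{The case $e=2$.} The quadratic parts do not all vanish, since that condition has codimension $9$. If their span contains a non-degenerate form, we can take $f_1=xy$. The proper ideals of finite colength in $\C\{x,y\}/(xy)$ are $(x^a,y^b)$ and $(x^a+cy^b)$ with $c\ne0$, which gives row 1.

Otherwise the span is $\C x^2$, a condition of codimension $5$, and we can take $f_2,f_3\in\fm^3$. If $y^3$ occurs in $f_2$ or $f_3$, we obtain row 2. If not, we are in codimension $7$. Then $xy^2$ must occur in $f_2$ or $f_3$, and we obtain row 3, because the absence of $xy^2$ and the condition $\lambda=\nu=0$ each raise the codimension to $9$.

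\emph{The case $e=3$.} The four quadratic parts are independent, since dependence has codimension $3$. If they have no base point, we are in row 4. Having a base point is an irreducible condition of codimension $2$, so in that case $f$ is general among the germs satisfying it. Moving the base point to $(1:0:0)$ gives row 5.

\emph{Weights in row 1.} The algebra $Q$ vanishes in degrees above $ab$. The partial derivatives of $xy$ show that $T^1_f$ is spanned by $\be_1$, $Q\be_2$ and $Q\be_3$, so there are no negative weights. A vector field that does not vanish at $0$ sends $xy$ to an element with non-zero linear part. A vector field of negative degree that vanishes at $0$ sends $x^a$ and $y^b$ to zero in $Q$. Thus the part of positive weight has a basis consisting of $\be_1$ and the elements $q\be_2$, $q\be_3$ with $q\in\{1,x,\dots,x^{a-1},y,\dots,y^{b-1}\}$. Their weights add up to $(a+b)(ab+1)$.

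\emph{Weights in rows 2 to 5.} The degrees of a homogeneous basis of $Q$ are, respectively,
$$
0,2,3,4,5,(7);\qquad 0,2,3,4,5,6,(8);\qquad 0,1,1,1,2,2;\qquad 0,2,3,3,4,6,6.
$$
The entries in parentheses occur only for $\lambda=0$ in row 2 and for $\nu=0$ in row 3. Formula \eqref{eq:A} gives the bounds in the table. The elements of $Q^r$ of negative weight all lie in the image of $df$:
\begin{itemize}
\item In row 2 with $\lambda=0$ they are spanned by $xy^2\be_1$ and $xy^2\be_2$, which come from $y^2\partial_x$ and $x\partial_y$.
\item In row 3 with $\nu=0$ they are spanned by $y^4\be_1$ and $y^4\be_2$, which come from $y^2\partial_y$ and $y^2\partial_x$.
\item In row 5 they form the four-dimensional space $Q_6\be_1\oplus Q_6\be_2$. It is spanned by the images $(y^2,yz)$, $(yz,z^2)$, $(x^3,0)$, $(0,x^3)$ of $y\partial_x$, $z\partial_x$, $x^2\partial_y$, $x^2\partial_z$.
\end{itemize}
In the remaining cases there are none. So in every row $f$ is equivalent to its initial form and $A\geq\deg h$, and Lemma \ref{lem:cone} applies.
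\end{proof}

\subsection{An image that is not log canonical}

Theorem \ref{thm:main} shows that log canonicity eventually fails for every $e\geq2$. It already fails a little beyond the nice dimensions.

\begin{proposition}\label{prop:ex}
Let $f=(xz,\ y^2,\ yz+x^3,\ z^2+x^2y)$. Then $\dim T^1_f=19$ and $\lct(D_f)\leq95/96$. Consequently, for every smooth projective variety of dimension $n\geq18$ and every sufficiently ample embedding, the image of a generic projection to $\PP^{n+1}$ is not semi-log canonical.
\end{proposition}

\begin{proof}
The weights are $(3,4,5)$ and the degrees are $(8,8,9,10)$. The monomials $1,x,y,z,x^2,xy,x^3,x^2y$, of degrees $0,3,4,5,6,7,9,10$, form a basis of $Q$.

The parts of $Q^4$ of weights $0$, $-1$ and $-2$ have dimensions $2$, $3$ and $2$, and no lower weights occur. They are spanned by the images of
$$
\{x\partial_x,\ y\partial_y\},\qquad\{y\partial_x,\ z\partial_y,\ x^2\partial_z\},\qquad\{xy\partial_z,\ x^2\partial_y\},
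$$
respectively. So $T^1_f$ has only positive weights.

The part of $Q^4$ of positive weight has dimension $25$, and its weights add up to $23+23+29+36=111$. The vector fields of negative degree are spanned by $\partial_x$, $\partial_y$, $\partial_z$, $x\partial_y$, $x\partial_z$ and $y\partial_z$. Their images are independent and their weights add up to $16$. Hence $\dim T^1_f=19$ and $A=95$. Formula \eqref{eq:deg} gives $\deg h=96$, so $\lct(D_f)\leq A/\deg h=95/96$.

Thus $D_f$ is the image of a stable germ $\C^{18}\to\C^{19}$. The product of this germ with the identity of $\C^{n-18}$ is stable and finitely determined. For a sufficiently ample embedding it is therefore realized by some projection, and by stability it is realized by all nearby projections. The images of these projections have a branch that is not log canonical.
\end{proof}

\end{document}
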